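\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lgd}{l.gl.dim}
\DeclareMathOperator{\rgd}{r.gl.dim}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Global dimensions of regular rings]{Left and right global
dimensions of von Neumann regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which pairs of numbers occur as the right and left global
dimensions of a von Neumann regular ring. Kaplansky showed in 1958 that
the two dimensions can differ by one. We prove that, except for the fact
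that they vanish together, they are independent. In particular, a right
hereditary regular ring can have infinite left global dimension. Over any
field, the examples can be chosen to be locally matricial, or chosen to be
simple. It follows that the left and right pure global dimensions of a
ring can also take any two positive values.
\end{abstract}

\maketitle

\section*{Introduction}

A ring has two global dimensions, one measured by its left modules and one
by its right modules, but it has only one weak dimension. Auslander
\cite{auslander} showed that all three agree when the ring is noetherian on
both sides. At the other extreme are the von Neumann regular rings, over
which every module is flat. Here the weak dimension is zero, and the global
dimensions measure only how far a direct limit of projectives is from being
projective. The two sides of a regular ring are also closely tied together,
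since taking annihilators gives an anti-isomorphism between the lattices of
finitely generated left and right ideals. So it is natural to ask whether
one global dimension of a regular ring puts any bound on the other.

The first ring known to have unequal global dimensions was in fact regular.
It was constructed by Kaplansky \cite{kaplansky}, and has right global
dimension $1$ and left global dimension $2$. For general rings, Small
\cite{small} increased the difference to two, and Jategaonkar
\cite{jategaonkar} showed that it can be arbitrary. But these later rings
are not regular. Pierce \cite{pierce} found Boolean rings of every global
dimension, which are of course symmetric. Jensen \cite{jensen} and Osofsky
\cite{osofsky-upper} bounded both dimensions in terms of the cardinality of
the ring. As far as we know, Kaplansky's difference of one has remained the
largest known for a regular ring.

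We answer the question completely. Given a field $k$ and any $m$ and $n$ in
$\{1,2,\dots,\infty\}$, we construct a regular $k$-algebra of right global
dimension $m$ and left global dimension $n$. The only other possible pair
is $(0,0)$, since a ring with either dimension zero is semisimple.

We first explain how a long chain of idempotents forces the left global
dimension to be large. We then isolate a property of ring extensions that
keeps the right global dimension under control through a transfinite
construction. Our first examples, in Theorem~\ref{thm-matricial}, come from
repeatedly adjoining operators of finite rank. They are directed unions of
finite products of matrix algebras, so are unit-regular, and they have the
least possible dimension over $k$.

These algebras have many two-sided ideals, and one might suspect that the
ideals are responsible for the asymmetry. This is not so. We show in
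Theorem~\ref{thm-envelope} that every nonzero right semihereditary algebra
embeds in a simple regular algebra, in such a way that restriction does not
change the higher $\Ext$ groups on either side. This gives simple examples
for every $m$ and $n$. We end with consequences for pure global dimension
and for phantom maps in derived categories.

We use only standard facts about flat and projective modules, for which
\cite{lam} is a good reference, and about regular rings, for which we refer
to \cite{goodearl}. The word \emph{regular} always means von Neumann
regular. We fix a field $k$ throughout. Algebras are associative unital
$k$-algebras, subalgebras contain the unit, and $k$ acts centrally on
bimodules.

\section{Chains of idempotents}\label{sec-chains}

This section contains the two estimates we use to compute left global
dimensions. Recall that every finitely generated one-sided ideal of a
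regular ring is generated by an idempotent, and that finitely generated
submodules of projective modules over a regular ring are projective.

For the upper bound, we use the theorem of Jensen \cite{jensen} and Osofsky
\cite{osofsky-upper}. It says that, if $d\geq 0$ is an integer and every
left ideal of a ring $R$ has a generating set of size at most $\aleph_d$,
then $\lgd R$ exceeds the weak dimension of $R$ by at most $d+1$. We need
the following special case.

\begin{proposition}\label{prop-upper}
Suppose $R$ is a regular algebra with $\dim_k R\leq\aleph_d$. Then both
global dimensions of $R$ are at most $d+1$.
\end{proposition}

The lower bound is proved by a cardinality argument due to Pierce
\cite{pierce} and Osofsky \cite{osofsky-book}. We give the details, because
our idempotents will not commute.

\begin{proposition}\label{prop-lower}
Suppose $R$ is a regular ring, $d\geq0$ is an integer, and $L$ is the union
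of a strictly increasing chain $(L_\alpha)_{\alpha<\omega_d}$ of principal
left ideals. Then $\pd R/L\geq d+1$.
\end{proposition}

\begin{proof}
We use induction on $d$. If $d=0$, then $L$ is not finitely generated, so
is not a summand of $R$, and $R/L$ is not projective.

Now let $d\geq1$, and suppose that $\pd R/L\leq d$. Then $L$ has a
projective resolution $P_*$ with $P_i=0$ for $i\geq d$. We write $\partial$
both for the differential and for the map $P_0\to L\subseteq R$. By
Kaplansky's theorem \cite{kaplansky-projective}, we can fix a decomposition
of each $P_i$ as a direct sum of countably generated modules. Call a module
\emph{small} if it has a generating set of size at most $\aleph_{d-1}$. Call
a subcomplex of $P_*$ \emph{special} if each of its terms is the sum of at
most $\aleph_{d-1}$ of the chosen summands.

Given a small submodule of each $P_i$, we can find a special subcomplex
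containing them all, by working down from the top degree. Also, if
$Q\subseteq P_i$ is small, so is $Q\cap\ker\partial$. Indeed, $Q$ is the
union of at most $\aleph_{d-1}$ finitely generated submodules $F$. Each
$\partial F$ is a finitely generated submodule of a projective module, so is
projective. Hence $F\cap\ker\partial$ is a summand of $F$, and is finitely
generated.

We now choose special subcomplexes $Q^\xi$ and ordinals
$\gamma_\xi<\omega_d$ for all $\xi<\omega_{d-1}$. Suppose this has been
done for all $\eta<\xi$, and let $Q$ be the union of these $Q^\eta$, or $0$
if $\xi=0$. This is a special subcomplex. By the last paragraph, there is a
special subcomplex $Q^\xi\supseteq Q$ such that
\[
Q_i\cap\ker\partial\subseteq\partial Q^\xi_{i+1}\quad(i\geq0),
\qquad
L_{\gamma_\eta}\subseteq\partial Q^\xi_0\quad(\eta<\xi).
\]
Since $\omega_d$ is a regular cardinal, we can then choose $\gamma_\xi$,
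larger than all the $\gamma_\eta$, with
$\partial Q^\xi_0\subseteq L_{\gamma_\xi}$.

The union of all the $Q^\xi$ is a resolution of
$N=\bigcup_\xi L_{\gamma_\xi}$, and in each degree it is a summand of $P_*$.
The quotient complex is therefore a projective resolution of $L/N$, so
$\pd L/N\leq d-1$. Choose $\gamma<\omega_d$ with $N\subseteq L_\gamma$.
Since $L_\gamma$ is a summand of $R$, it is also a summand of $L$, and so
$L_\gamma/N$ is a summand of $L/N$. But $R/N$ is the direct sum of
$L_\gamma/N$ and a projective module. Thus $\pd R/N\leq d-1$. This
contradicts the induction hypothesis, applied to the chain
$(L_{\gamma_\xi})_{\xi<\omega_{d-1}}$.
\end{proof}

It will be convenient to record such a chain in a form that survives when we
enlarge the ring.

\begin{definition}\label{defn-flag}
Given an ordinal $\lambda$, a \emph{flag of length $\lambda$} in a ring is a
family $(e_\alpha)_{\alpha<\lambda}$ of nonzero idempotents such that
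\[
e_\alpha e_\beta=e_\beta\quad\text{and}\quad e_\beta e_\alpha\neq e_\alpha
\qquad\text{whenever }\alpha<\beta.
\]
\end{definition}

\begin{corollary}\label{cor-flag}
If a regular ring $R$ contains a flag of length $\omega_d$, then
$\lgd R\geq d+1$.
\end{corollary}

\begin{proof}
If $\alpha<\beta$, then $(1-e_\alpha)(1-e_\beta)=1-e_\alpha$, so
$R(1-e_\alpha)\subseteq R(1-e_\beta)$. The inclusion is strict, because
$(1-e_\alpha)e_\alpha=0$ and $(1-e_\beta)e_\alpha\neq0$. Now apply
Proposition~\ref{prop-lower}.
\end{proof}

\section{Smooth extensions}\label{sec-smooth}

Global dimension usually goes up when we take the union of a long chain of
rings. Here we give a condition that prevents this from happening on one
side.

\begin{definition}\label{defn-smooth}
Suppose $A$ is a subalgebra of $B$. For a right $B$-module $X$, let $K(X)$
be the kernel of the multiplication map $X\otimes_AB\to X$. We say that
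$A\subseteq B$ is \emph{right smooth} if $K(X)$ is a projective $B$-module
for every $X$. We define \emph{left smooth} extensions in the same way,
using left modules.
\end{definition}

This is a one-sided weakening of the condition that the kernel of
$B\otimes_AB\to B$ be a projective bimodule. Bergman and Dicks
\cite{bergman-dicks} used that bimodule to bound the global dimension of
universal constructions. The point of the weakening is that an extension can
be smooth on one side only.

\begin{proposition}\label{prop-smooth}
Suppose $(A_\alpha)_{\alpha\leq\lambda}$ is an increasing chain of algebras
such that $A_\gamma=\bigcup_{\alpha<\gamma}A_\alpha$ at limit ordinals
$\gamma$, and such that each $A_\alpha\subseteq A_{\alpha+1}$ is right
smooth. Write $A=A_0$ and $B=A_\lambda$. Suppose $X$ is a right $B$-module
with $\Tor_i^{A_\alpha}(X,B)=0$ for all $\alpha$ and all $i>0$. Then
\[
\Ext^i_B(X,Y)\cong\Ext^i_A(X,Y)
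\]
for all right $B$-modules $Y$ and all $i\geq2$.
\end{proposition}

\begin{proof}
Let $K_\alpha$ be the kernel of the surjection
$X\otimes_AB\to X\otimes_{A_\alpha}B$. The $K_\alpha$ form an increasing
chain, with $K_0=0$ and with unions at limit ordinals. By smoothness, there
is an exact sequence
\[
0\to P\to X\otimes_{A_\alpha}A_{\alpha+1}\to X\to0
\]
in which $P$ is a projective $A_{\alpha+1}$-module. Our hypothesis on $\Tor$
shows that this sequence stays exact when we apply
$-\otimes_{A_{\alpha+1}}B$. Hence
$K_{\alpha+1}/K_\alpha\cong P\otimes_{A_{\alpha+1}}B$ is projective. It
follows that $K_\lambda$ is isomorphic to the direct sum of these quotients,
so is projective as well. The exact sequence
\[
0\to K_\lambda\to X\otimes_AB\to X\to0
\]
then gives $\Ext^i_B(X,Y)\cong\Ext^i_B(X\otimes_AB,Y)$ for $i\geq2$.
Finally, since $\Tor_j^A(X,B)=0$ for $j>0$, a projective resolution of $X$
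over $A$ induces a projective resolution of $X\otimes_AB$ over $B$. So the
last group is $\Ext^i_A(X,Y)$.
\end{proof}

There is of course a corresponding statement for left modules. Note that the
hypothesis on $\Tor$ is automatic when all the $A_\alpha$ are regular.

\section{Locally matricial examples}\label{sec-matricial}

Recall that an algebra is \emph{matricial} if it is a finite product of
full matrix algebras over $k$, and is \emph{locally matricial} if each of
its finite subsets lies in a matricial subalgebra. A locally matricial
algebra is regular, and even unit-regular. Our goal in this section is the
following theorem.

\begin{theorem}\label{thm-matricial}
Suppose $m,n\in\{1,2,\dots,\infty\}$. Then there is a locally matricial
algebra $A$ with $\rgd A=m$ and $\lgd A=n$. Its dimension over $k$ is
$\aleph_{\max(m,n)-1}$ if $m$ and $n$ are finite, and is $\aleph_\omega$
otherwise.
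\end{theorem}

Proposition~\ref{prop-upper}, together with the fact that finite-dimensional
regular algebras are semisimple, shows that no regular algebra of smaller
dimension has these global dimensions.

The basic step is to adjoin an ideal of finite rank operators. Kaplansky's
example \cite{kaplansky} is also built on such an ideal, and transfinite
constructions with finite rank operators are familiar in the theory of
semiartinian regular rings \cite{baccella}. What matters for us is that the
operators act on a \emph{free} right module, while the left module paired
with it is almost arbitrary.

\begin{definition}\label{defn-BV}
Suppose $B$ is a nonzero algebra. Make $B^*=\Hom_k(B,k)$ into a left
$B$-module by $(bv)(w)=v(wb)$. Call a submodule $V$ of $B^*$
\emph{separating} if no nonzero element of $B$ is killed by every $v\in V$.
In this case, define $B_V=B\oplus(V\otimes_kB)$, where $B$ is a subalgebra
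and
\[
b(v\otimes w)=bv\otimes w,\qquad (v\otimes w)b=v\otimes wb,\qquad
(v\otimes w)(v'\otimes w')=v'(w)\,v\otimes w'.
\]
\end{definition}

The identity $(bv')(w)=v'(wb)$ makes this multiplication associative. The
subspace $J=V\otimes_kB$ is a two-sided ideal, with quotient $B$.

\begin{lemma}\label{lem-matricial}
If $B$ is locally matricial and $V$ is separating, then $B_V$ is locally
matricial.
\end{lemma}

\begin{proof}
Any finite subset of $B_V$ lies in $C\oplus(V_0\otimes_kW_0)$, where $C$ is
a matricial subalgebra of $B$, $V_0$ is a finite-dimensional left
$C$-submodule of $V$, and $W_0$ is a nonzero finite-dimensional right
$C$-submodule of $B$. Since $V$ is separating, we can enlarge $V_0$ so that
the evaluation map $B\to V_0^*$ is injective on $W_0$. This map is a
surjection of right $C$-modules, and $C$ is semisimple. So its kernel has a
complement $W_1$, as a $C$-module, that contains $W_0$.

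The pairing between $V_0$ and $W_1$ is now perfect. Thus $V_0\otimes_kW_1$
is a full matrix algebra, and it is an ideal in the subalgebra
$C\oplus(V_0\otimes_kW_1)$. An ideal with its own unit is a direct factor.
Hence this subalgebra is isomorphic to the product of $C$ and a matrix
algebra.
\end{proof}

\begin{lemma}\label{lem-BV-smooth}
If $B$ is regular and $V$ is separating, then $B\subseteq B_V$ is right
smooth.
\end{lemma}

\begin{proof}
Let $W$ denote the right $B$-module $B$, made into a right $B_V$-module by
$w\cdot(v\otimes w')=v(w)w'$. Since $V$ is separating, $W$ is simple. For
each nonzero $v\in V$, the right ideal $v\otimes B$ of $B_V$ is isomorphic
to $W$. If we choose $w$ with $v(w)=1$, this right ideal is generated by
the idempotent $v\otimes w$. Thus $W$ is projective, and $J$ is a direct
sum of copies of $W$.

Now let $X$ be a right $B_V$-module. Since $B$ is regular, the functor
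$-\otimes_BB_V$ is exact. By the snake lemma, the functor $K$ of
Definition~\ref{defn-smooth} is also exact. It therefore suffices to show
that $K(XJ)$ and $K(X/XJ)$ are projective.

The module $XJ$ is a sum of homomorphic images of the simple module $W$, so
is a direct sum of copies of $W$. Since $K$ preserves direct sums, we need
only consider $K(W)$. But $W$ is free of rank one over $B$, so $K(W)$ is
the kernel of a surjection $B_V\to W$. This surjection splits, so $K(W)$ is
projective.

The module $Z=X/XJ$ is killed by $J$. We have
$Z\otimes_BB_V=Z\oplus(Z\otimes_BJ)$, and the multiplication map is the
projection onto the first summand. Hence
\[
K(Z)=Z\otimes_BJ\cong(Z\otimes_BV)\otimes_kW,
\]
which is a direct sum of copies of $W$.
\end{proof}

We now use the freedom in the choice of $V$ to lengthen a flag.

\begin{lemma}\label{lem-lengthen}
Suppose $(e_\alpha)_{\alpha<\gamma}$ is a flag in a nonzero algebra $B$.
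Then there is a separating submodule $V$ of $B^*$, with
$\dim_kV\leq\max(\dim_kB,\aleph_0)$, such that this flag extends to a flag
of length $\gamma+1$ in $B_V$.
\end{lemma}

\begin{proof}
As in the proof of Corollary~\ref{cor-flag}, the left ideals
$B(1-e_\alpha)$ form a chain. They are proper, since $e_\alpha\neq0$. So
their sum $L$ is a proper left ideal, and there is a $v\in B^*$ with
$v(L)=0$ and $v(1)=1$. Let $V$ be the submodule generated by $v$ and the
coordinate functionals of a basis of $B$. Then $V$ is separating and
satisfies the dimension bound.

Put $e_\gamma=v\otimes1$. This is a nonzero idempotent, since $v(1)=1$.
Suppose $\alpha<\gamma$. The condition $v(L)=0$ implies that
$(1-e_\alpha)v=0$, so $e_\alpha e_\gamma=e_\gamma$. On the other hand,
$e_\gamma e_\alpha$ lies in $J$ and $e_\alpha$ does not, so
$e_\gamma e_\alpha\neq e_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-matricial}]
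We construct a chain of algebras $B_\gamma$, each with a flag of length
$\gamma$ extending the earlier flags. Let $B_0=k$, obtain $B_{\gamma+1}$
from $B_\gamma$ by Lemma~\ref{lem-lengthen}, and take unions at limit
ordinals. By induction, $\dim_kB_\gamma\leq\max(|\gamma|,\aleph_0)$. Each
$B_\gamma$ is locally matricial, by Lemma~\ref{lem-matricial}, and each
$B_\gamma\subseteq B_{\gamma+1}$ is right smooth, by
Lemma~\ref{lem-BV-smooth}. Proposition~\ref{prop-smooth} then gives
\[
\Ext^2_{B_\gamma}(X,Y)\cong\Ext^2_k(X,Y)=0
\]
for all right $B_\gamma$-modules $X$ and $Y$. So every $B_\gamma$ is right
hereditary.

Let $H_n=B_{\omega_{n-1}}$ for finite $n\geq1$, and let
$H_\infty=B_{\omega_\omega}$. For finite $n$, Corollary~\ref{cor-flag} and
Proposition~\ref{prop-upper} show that $\lgd H_n=n$. The algebra $H_\infty$
contains flags of length $\omega_d$ for all $d$, so
$\lgd H_\infty=\infty$. None of these algebras is semisimple, so they all
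have right global dimension exactly $1$.

Now take
\begin{equation}\label{eq-product}
A=H_n\times H_m^{\op}.
\end{equation}
This is locally matricial. The global dimension of a product of two rings,
on either side, is the larger of the global dimensions of the factors. So
$\rgd A=m$ and $\lgd A=n$. The dimension of $A$ over $k$ is at most the
stated cardinal, and we have already seen that it cannot be less.
\end{proof}

\section{Simple examples}\label{sec-simple}

We now remove the two-sided ideals from our examples. Recall that a ring is
\emph{right semihereditary} if its finitely generated right ideals are
projective or, equivalently, if its finitely presented right modules have
projective dimension at most one. Every regular ring has this property.

\begin{theorem}\label{thm-envelope}
Every nonzero right semihereditary algebra $A$ is a subalgebra of a simple
regular algebra $R$, with $|R|\leq\max(|A|,\aleph_0)$, such that
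\[
\Ext^i_R(X,Y)\cong\Ext^i_A(X,Y)\qquad\text{for all }i\geq2
\]
whenever $X$ and $Y$ are both right $R$-modules or both left $R$-modules.
\end{theorem}

We will build $R$ by universal constructions of the kind studied by Bergman
\cite{bergman} and by Bergman and Dicks \cite{bergman-dicks}. For path
algebras, a hereditary regular envelope was constructed by Ara and
Brustenga \cite{ara-brustenga}.

Fix a nonzero right semihereditary algebra $A$. A row
$a=(a_1,\dots,a_r)$ over $A$ defines a map $A^r\to A$ of right modules,
where we write elements of $A^r$ as columns. Its image is projective, so
its kernel is $(1-p_a)A^r$ for some idempotent $r\times r$ matrix $p_a$.
We fix such a matrix for each $a$, and note that $ap_a=a$.

\begin{definition}\label{defn-T}
Let $T(A)$ be the algebra obtained from $A$ by freely adjoining, over $k$,
the entries of a column $s_a$ for each row $a$ over $A$, and two elements
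$u_c$ and $v_c$ for each nonzero $c\in A$, subject to the relations
\[
s_aa=p_a,\qquad v_c\,c\,u_c=1.
\]
Here $s_a$ has the same length as $a$.
\end{definition}

Our first task is to check that these relations do not make the algebra
collapse.

\begin{lemma}\label{lem-T-flat}
The map $A\to T(A)$ is injective, and $T(A)$ is flat as a left $A$-module.
\end{lemma}

\begin{proof}
Let $F$ be a free left $A$-module of infinite rank $\kappa\geq\dim_kA$, so
that $\dim_kF=\kappa$. For injectivity, it suffices to extend the faithful
action of $A$ on $F$ to an action of $T(A)$. A row $a$ of length $r$
defines a $k$-linear map $F^r\to F$ with kernel $(1-p_a)F^r$. So it maps
$p_aF^r$ isomorphically onto $aF^r$. Let $s_a$ act by any $k$-linear map
$F\to F^r$ that extends the inverse of this isomorphism. Then $s_aa=p_a$.
If $c\neq0$, then $\dim_kcF=\kappa$, so there is a $k$-linear map
$u_c\colon F\to F$ such that $cu_c$ is injective. Let $v_c$ act by a
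$k$-linear left inverse of $cu_c$. This defines the required action.

For flatness, let $I=aA^r$ be a finitely generated right ideal. Then
$I\cong p_aA^r$, and this identifies the map $I\otimes_AT(A)\to T(A)$ with
left multiplication by $a$ on $p_aT(A)^r$. The latter map is injective,
since $s_aa=p_a$.
\end{proof}

\begin{lemma}\label{lem-T-smooth}
The extension $A\subseteq T(A)$ is both right and left smooth.
\end{lemma}

\begin{proof}
Write $T=T(A)$, and let $\Omega$ be the kernel of $T\otimes_AT\to T$. Recall
that bimodule maps $\Omega\to N$ correspond naturally to derivations
$T\to N$ that vanish on $A$, by composition with
$t\mapsto t\otimes1-1\otimes t$. By Definition~\ref{defn-T}, such a
derivation amounts to a choice of values $\sigma_a$, $\mu_c$ and $\nu_c$ on
$s_a$, $u_c$ and $v_c$, subject to the equations
\begin{equation}\label{eq-derivation}
\sigma_aa=0,\qquad \nu_c\,c\,u_c+v_c\,c\,\mu_c=0.
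\end{equation}

Suppose $N\to N'$ is a surjection of bimodules, and we have a solution of
\eqref{eq-derivation} in $N'$. Choose arbitrary lifts $\sigma_a$, $\mu_c$
and $\nu_c$ to $N$. Then replace $\sigma_a$ and $\nu_c$ by
\[
\sigma_a-(\sigma_aa)s_a\qquad\text{and}\qquad
\nu_c-(\nu_c\,c\,u_c+v_c\,c\,\mu_c)v_c.
\]
These are still lifts, because the expressions in parentheses vanish in
$N'$. They satisfy \eqref{eq-derivation}, because $as_aa=a$ and
$v_ccu_c=1$. Thus $\Omega$ is a projective bimodule, so is a summand of a
direct sum of copies of $T\otimes_kT$.

The surjection $T\otimes_AT\to T$ splits as a map of left $T$-modules.
Hence $K(X)\cong X\otimes_T\Omega$ for every right $T$-module $X$. This is
a summand of a direct sum of copies of the free module $X\otimes_kT$, so is
projective. The argument for left modules is symmetric.
\end{proof}

The algebra $T(A)$ need not be regular, so we will have to repeat the
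construction. The next lemma allows us to do so.

\begin{lemma}\label{lem-T-semi}
The algebra $T(A)$ is right semihereditary.
\end{lemma}

\begin{proof}
Write $T=T(A)$, and let $X$ be a finitely presented right $T$-module. As an
$A$-module, $X$ is a direct limit of finitely presented modules, each of
projective dimension at most one. By the flatness in
Lemma~\ref{lem-T-flat}, $X\otimes_AT$ is then a direct limit of finitely
presented $T$-modules of projective dimension at most one. The module $K(X)$
is projective, by Lemma~\ref{lem-T-smooth}. By the Eilenberg swindle, there
is a free module $F$ such that $L=K(X)\oplus F$ is free. Setting
$M=(X\otimes_AT)\oplus F$, we get an exact sequence
\[
0\to L\to M\to X\to0.
\]
The module $M$ is still a direct limit of finitely presented modules $M_j$
with $\pd M_j\leq1$.

Now $X$ is the direct limit of the modules $M/L_0$, where $L_0$ runs through
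the spans of the finite subsets of a basis of $L$. Since $X$ is finitely
presented, its identity map factors through some $M/L_0$. The inclusion
$L_0\to M$ lifts to some $M_{j_0}$, and so to all $M_j$ with $j\geq j_0$.
These lifts are necessarily injective, and $M/L_0$ is the direct limit of
their cokernels. Using finite presentation again, we find that $X$ is a
summand of some $M_j/L_0$. Since $L_0$ is free and $\pd M_j\leq1$, we have
$\pd M_j/L_0\leq1$. Therefore $\pd X\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-envelope}]
By Lemmas~\ref{lem-T-flat} and~\ref{lem-T-semi}, we can define a chain of
algebras by $A_0=A$ and $A_{j+1}=T(A_j)$. Let $R$ be its union, so that
$|R|\leq\max(|A|,\aleph_0)$. A nonzero element $c$ of $R$ lies in some
$A_j$, where we can also view it as a row of length one. In $A_{j+1}$ we
then have $cs_cc=c$ and $v_ccu_c=1$. The first equation shows that $R$ is
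regular, and the second shows that $R$ is simple.

By Lemma~\ref{lem-T-flat}, $R$ is a union of a chain of flat left
$A_j$-modules, so is flat as a left $A_j$-module. Hence
$\Tor_i^{A_j}(X,R)=0$ for all right $R$-modules $X$ and all $i>0$. If $X$
is instead a left $R$-module, then $X$ is flat over $R$, since $R$ is
regular. So $X$ is flat over $A_j$, and $\Tor_i^{A_j}(R,X)=0$ for all
$i>0$. In view of Lemma~\ref{lem-T-smooth}, we can now apply
Proposition~\ref{prop-smooth} on both sides.
\end{proof}

\begin{corollary}\label{cor-simple}
Suppose $m,n\in\{1,2,\dots,\infty\}$. Then there is a simple regular algebra
$R$ with $\rgd R=m$ and $\lgd R=n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-envelope} to the algebra $A$ of \eqref{eq-product}.
Since $m,n\geq1$, the resulting algebra $R$ has $\rgd R\leq m$ and
$\lgd R\leq n$. For each integer $d$ with $0\leq d<n$, the factor $H_n$
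contains a flag $(e_\alpha)$ of length $\omega_d$. The elements
$(e_\alpha,0)$ form a flag in $A$, and hence in $R$. So $\lgd R\geq n$, by
Corollary~\ref{cor-flag}. In the same way, the factor $H_m$ of $A^{\op}$
gives flags in $R^{\op}$, and so $\rgd R=\lgd R^{\op}\geq m$.
\end{proof}

We do not know whether the examples can be made simple and unit-regular at
the same time. A different source of lower bounds would be needed. Indeed, a
simple unit-regular ring has a real-valued rank function
\cite[Chapter~18]{goodearl}. The rank decreases strictly along a flag, so
every flag in such a ring is countable.

\section{Purity and phantom maps}\label{sec-phantom}

We conclude with two applications. Recall that the \emph{pure global
dimension} of a ring is defined like the global dimension, using pure exact
sequences and the modules that are projective with respect to them. Over a
regular ring every exact sequence is pure, so the two notions agree. We
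therefore get the following corollary.

\begin{corollary}\label{cor-pure}
Suppose $m,n\in\{1,2,\dots,\infty\}$. Then there is an algebra of right pure
global dimension $m$ and left pure global dimension $n$. It can be chosen
to be locally matricial, or chosen to be simple.
\end{corollary}

Now let $D(R)$ denote the unbounded derived category of right $R$-modules.
A map $X\to Y$ in $D(R)$ is \emph{phantom} if its composite with every map
from a perfect complex to $X$ is zero. The relation between phantom maps and
pure global dimension is studied in \cite{ckn}. The perfect complexes over
$R$ and over $R^{\op}$ form dual categories, so one might expect phantom
maps in $D(R)$ and in $D(R^{\op})$ to behave alike. To see that they do not,
we use a well-known argument; compare \cite[Section~8]{christensen}.

\begin{lemma}\label{lem-phantom}
Suppose $R$ is a regular ring and $r\geq0$ is an integer. Then every
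composite of $r+1$ phantom maps in $D(R)$ is zero if and only if
$\rgd R\leq r$.
\end{lemma}

\begin{proof}
Finitely presented $R$-modules are projective, so every perfect complex is
isomorphic to a finite sum of shifts of finitely generated projective
modules. Thus a map is phantom if and only if it is zero on homology. An
element of $\Ext_R^{r+1}(M,N)$ is a Yoneda product of $r+1$ elements of
$\Ext^1$ groups, so is a composite of $r+1$ phantom maps. This proves the
``only if'' part.

For the converse, we show by induction on $r$ that, if all the homology
modules of $X$ have projective dimension at most $r$, then any composite
$f_r\cdots f_1f_0$ of phantom maps starting at $X$ is zero. If $r=0$, then
$X$ is isomorphic to its homology, a sum of shifts of projective modules,
and $f_0=0$. If $r>0$, choose a map $P\to X$ that is surjective on homology,
where $P$ is a sum of shifts of projective modules, and let $X'$ be its
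cone. The homology modules of $X'$ have projective dimension at most $r-1$.
The map $f_0$ vanishes on $P$, so it is the composite of $X\to X'$ with some
map $g$. Then $f_1g$ is phantom, so $f_r\cdots f_2(f_1g)=0$ by the induction
hypothesis.
\end{proof}

Taking $m=1$ and $n=\infty$ in Corollary~\ref{cor-simple} now gives our
last result.

\begin{corollary}\label{cor-phantom}
There is a simple regular algebra $R$ such that the composite of any two
phantom maps in $D(R)$ is zero, while $D(R^{\op})$ contains arbitrarily long
nonzero composites of phantom maps.
\end{corollary}

\end{document}
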